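# Gaussian speckle and imaging by intensity correlations through a thick random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the speckle imaging method of Newman and Webb in the white-noise paraxial model. Garnier and Sølna justified this method in the scintillation regime, where the medium is weak and the mask is much wider than the correlation radius. We remove both restrictions. We prove that all moments of the transmitted field obey the Gaussian summation rule once the medium is thick compared with the scattering mean free path, and compared with the focusing length times a logarithm. We also show that this logarithmic condition cannot be weakened. In particular, for every fixed medium and every fixed mask, the field becomes circular Gaussian at large distance and the measured intensity covariance converges to the Newman–Webb formula.

*Keywords:* waves in random media, speckle imaging, Itô–Schrödinger equation, Gaussian conjecture.

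## 1. Introduction

A beam that crosses a strongly scattering medium emerges as a speckle pattern. Newman and Webb [16] observed that the incident field can still be recovered from intensity measurements, by correlating the patterns produced when this field is translated. Their argument assumes that the transmitted field is circular Gaussian. This assumption, known as the Gaussian conjecture, is supported at large distances by formal calculations such as Dashen's [6].

The rigorous results that we know of for a deterministic beam all use a weak-coupling limit. Garnier and Sølna computed the fourth moment of a wide beam in the scintillation regime [11], and used it to derive the Newman–Webb formula [12, Section 4.3]. They showed that the formula fails in the spot-dancing regime, where the mask is narrower than the correlation radius. They left open the case of comparable radii, where they expected statistical instability.

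Bal and Nair proved Gaussianity of all moments for wide beams [2], with extensions in [3, 4]. There the optical depth may grow like $(\log\log\varepsilon^{-1})^2$, where $\varepsilon\to0$ measures the coupling. They describe a direct large-distance analysis as apparently out of range, and they doubt that their results apply to narrow beams. Gaussian limits in the Fourier domain, also at weak coupling, appear in [1, 13]. Gaussian steady states are studied in [9].

In this paper we carry out the large-distance analysis, uniformly in the strength of the medium. Let $\ell$ be the thickness, $\ell_{\rm sca}$ the scattering mean free path and $\ell_f$ the focusing length. We prove the Gaussian summation rule at all orders when
$$
\ell\gg\ell_{\rm sca},\qquad \ell\gg\ell_f\log(\ell/\ell_{\rm sca}). \tag{1.1}
$$
The ratio of the mask radius to the correlation radius plays no role. We deduce the Newman–Webb formula and its statistical stability. We then show that the rule fails for a suitable mask if the second ratio in (1.1) stays bounded. The logarithm is an Ehrenfest time, whose relevance to speckle is known in physics [5].

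The main step is an operator-norm estimate for the moment equations, based on their dissipation instead of a multiple-scattering expansion. It resembles the moment-operator estimates for approximate unitary designs [14]. We use three classical devices: positive commutators in the manner of Morawetz and Mourre, Cook's method from scattering theory, and a Nash-type iteration.

Section 2 describes the measurement and Section 3 the model. Section 4 treats the moment equations. Section 5 contains the main results, Theorems 5.2 and 5.5. Section 6 proves that (1.1) is sharp, and Section 7 gives a summary.

## 2. The intensity covariance function

We use the set-up of [12]. The medium fills $\mathbb R^d\times[0,\ell]$, with $d\ge1$. A mask shifted by $r$ produces the incident field $U_r=U(\cdot-r)\in L^2(\mathbb R^d)$, and $E_r$ is the field in the plane $z=\ell$.

A camera with pixel size $\rho_o\ge0$ records $I_r$, the convolution of $|E_r|^2$ with the centred Gaussian law of covariance $\rho_o^2\,\mathrm{Id}$. Write $\langle\cdot\rangle_o$ for the average over the support $A_o$ of the camera. The empirical intensity covariance is
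$$
C^{\rho_o}_{r,r'}=\langle I_rI_{r'}\rangle_o-\langle I_r\rangle_o\langle I_{r'}\rangle_o .
$$

**Conjecture 2.1** ([16]). *For a strongly scattering medium, $C^{\rho_o}_{r,r'}$ is approximately proportional to $|\Theta_{r,r'}|^2$, where*
$$
\Theta_{r,r'}=\frac{1}{\|U\|^{2}}\int U_r\overline{U_{r'}}\,dx=\frac{1}{(2\pi)^{d}\|U\|^{2}}\int|\hat U(k)|^2e^{ik\cdot(r'-r)}dk .
$$

The mask is then reconstructed by phase retrieval [8, 16]. Throughout, $\|\cdot\|$ is the $L^2$ norm or the associated operator norm, and $\|Z\|_{(p)}=(\mathbb E|Z|^p)^{1/p}$.

## 3. The white-noise paraxial model

### 3.1. The random paraxial wave equation

The field solves the Itô–Schrödinger equation [7, 10]
$$
2ik_o\,d\phi+\Delta\phi\,dz+k_o^2\,\phi\circ dB=0,\qquad \mathbb E[B(x,z)B(x',z')]=\gamma_0(x-x')\,(z\wedge z').
$$
As in [12], we assume that $\gamma_0\in L^1$ and $\gamma_0(x)=\gamma_0(0)-\frac12\bar\gamma_2|x|^2+o(|x|^2)$. The relevant lengths are
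$$
\ell_c=\Big(\frac{\gamma_0(0)}{\bar\gamma_2}\Big)^{1/2},\quad
\ell_{\rm sca}=\frac{8}{k_o^2\gamma_0(0)},\quad
\ell_f=\Big(\frac{4\ell_c^2}{\bar\gamma_2}\Big)^{1/3},\quad
\rho_\ell=\frac{2}{k_o\sqrt{\bar\gamma_2\ell}},\quad
\mathcal A_\ell=\Big(\frac{\bar\gamma_2\ell^3}{6}\Big)^{1/2}.
$$
The first is the correlation radius, and the last two are the speckle and beam radii.

Take $\ell_c$ as the transverse unit and $\ell_{\rm sca}/2$ as the longitudinal unit. The equation becomes
$$
d\phi=\tfrac{ih}{2}\Delta\phi\,ds+i\phi\circ dB,\qquad 0\le s\le t,\qquad t=\frac{2\ell}{\ell_{\rm sca}},\quad h=\frac{\ell_{\rm sca}}{2k_o\ell_c^2}.
$$
The transverse covariance is now $R(x)=\int e^{ik\cdot x}\nu(k)\,dk$, where $\nu$ is an even, bounded, continuous probability density with identity covariance. We keep $\nu$ fixed and let $t$ and $h$ vary. Put
$$
\hbar=\min(1,h^{1/3}),\qquad \tau=\hbar^2t=\min\Big(\frac{2\ell}{\ell_{\rm sca}},\frac{\ell}{\ell_f}\Big),\qquad \mathcal A=ht^{3/2}.
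$$
In these units $\rho_\ell=t^{-1/2}$ and $\mathcal A_\ell=\sqrt{2/3}\,\mathcal A$. Our standing hypothesis is:

**(H)** Either $h\ge h_0$ for some fixed $h_0>0$, or $\int|k|^4\nu<\infty$.

It is automatic for a fixed medium and in the scintillation regime, where $h\to\infty$. If $\gamma_0\in C^4$, it allows every $h>0$.

### 3.2. The propagator

Fix a smooth, even, compactly supported $\nu_0\ge0$, not identically zero, with $2\nu_0\le\nu$. The estimates of Sections 3 and 4, and Proposition 5.3, hold uniformly when $\nu$ is replaced by an even density between $\nu_0$ and $\nu$. We therefore write $\lambda=R(0)\le1$. Constants $c,C>0$ never depend on $t$ or $h$. Since $\nu\ge\nu_0$,
$$
c\min(|x|^2,1)\le\lambda-R(x)\le C|x|^2 .
$$

Let $G_s=e^{ihs\Delta/2}$. Let $\mathcal U_{s,s'}$ be the random propagator and $\mathcal U_t=\mathcal U_{0,t}$. We use the following standard facts (see [7]). The propagator is almost surely unitary, propagators of disjoint slabs are independent, and
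$$
\mathcal U_t=e^{-\lambda t/2}\sum_{j\ge0}i^j\int_{0<s_1<\dots<s_j<t}G_{t-s_j}\,dB_{s_j}\,G_{s_j-s_{j-1}}\cdots dB_{s_1}G_{s_1}. \tag{3.1}
$$
Reversing the slab shows that $\mathcal U_t^*$ has the law of the complex conjugate of $\mathcal U_t$ (reciprocity). If $G_tg$ is bounded and continuous, (3.1) defines $\mathcal U_tg(x)$ at every point.

Let $(s_j,k_j)_{j\le\mathsf N}$ be a Poisson process of *collisions* on $[0,t]\times\mathbb R^d$, with intensity $\nu(k)\,ds\,dk$, probability $\mathbf P$ and expectation $\mathbf E$. Put
$$
\mathcal K=G_{t-s_{\mathsf N}}e^{ik_{\mathsf N}\cdot x}\cdots e^{ik_1\cdot x}G_{s_1},\quad P=\sum k_j,\quad Q=h\sum(t-s_j)k_j,\quad Q'=h\sum s_jk_j .
$$
Up to constant phases that do not depend on $g$,
$$
\mathcal Kg(x)=e^{iP\cdot x}G_tg(x-Q),\qquad G_{-t}\mathcal Kg(x)=e^{iP\cdot x}g(x+Q'). \tag{3.2}
$$

Let $F,F'$ be linear functionals and $\mathcal H$ an event depending on the collision times. Let $Z,Z'$ be the series (3.1) for $F(\mathcal U_tg)$ and $F'(\mathcal U_tg')$, with the time integrals restricted to $\mathcal H$. Then, for $p\ge2$,
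$$
\mathbb E[Z\overline{Z'}]=\mathbf E\big[1_{\mathcal H}F(\mathcal Kg)\overline{F'(\mathcal Kg')}\big],\qquad
\|Z\|_{(p)}^2\le\mathbf E\big[(p-1)^{\mathsf N}1_{\mathcal H}|F(\mathcal Kg)|^2\big]. \tag{3.3}
$$
The identity is Itô's isometry. The inequality is Nelson's hypercontractive bound $\|Z\|_{(p)}^2\le\sum_j(p-1)^j\|Z_j\|_{(2)}^2$ for the chaos components $Z_j$ of $Z$ [15, Chapter 5].

**Lemma 3.1.** *Put $\|g\|_*=h^{-d/2}\|g\|+\|G_tg\|_\infty$. Then $\sup_x\|\mathcal U_tg(x)\|_{(p)}\le C_p\|g\|_*$.*

**Proof.** Let $b(s)=\sup_x\|G_{t-s}\mathcal U_sg(x)\|_{(p)}^2$. For $s<s'\le s+1$, apply (3.3) in the slab $[s,s']$, conditionally on the earlier noise. The right side is
$$
\mathbf E\big[(p-1)^{\mathsf N}|G_{t-s}\mathcal U_sg(x-Q)|^2\big],
$$
where only collisions in this slab are counted. Minkowski's inequality gives $b(s')\le e^pb(s)$.

Suppose now that $s'=s+1\le t-1$. If $\mathsf N\ge1$, then given the collision times, $Q$ has a density bounded by $Ch^{-d}$. Unitarity then gives $b(s+1)\le e^{-\lambda}b(s)+Ch^{-d}\|g\|^2$. Iterate this bound, and use the first one for the last two steps. $\square$

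### 3.3. The second-order moments

Define
$$
\alpha_{g,g'}(u,v)=\int g(w+\tfrac u2)\overline{g'(w-\tfrac u2)}e^{-iv\cdot w}dw,\qquad
m_t(u,v)=\exp\Big(-\int_0^t\big(\lambda-R(u-hsv)\big)ds\Big),
$$
and $|(u,v)|_t^2=|u|^2+h^2t^2|v|^2$. We have $|u-hsv|\ge c|(u,v)|_t$ on at least a quarter of $[0,t]$. Hence
$$
e^{-Ct|(u,v)|_t^2}\le m_t(u,v)\le e^{-ct\min(|(u,v)|_t^2,\,1)} . \tag{3.4}
$$
The Poisson formula gives $\mathbf Ee^{i(P\cdot u-Q\cdot v)}=m_t(u,v)$, so
$$
\mathbb E\,\alpha_{\mathcal U_tg,\mathcal U_tg'}(u,v)=m_t(u,v)\,\alpha_{g,g'}(u-htv,v). \tag{3.5}
$$

Write $\alpha_{g,g'}(u,v)=\langle g',\mathsf Wg\rangle$, with $\mathsf W=e^{u\cdot\nabla-iv\cdot x}$, and let $\mathsf W'=G_{-t}\mathsf WG_t$. By (3.2), $\mathsf W\mathcal K=e^{i(P\cdot u-Q\cdot v)}\mathcal K\mathsf W'$. Itô's isometry gives $\mathbb E\|(\mathsf W\mathcal U_t-\mathcal U_t\mathsf W')g\|^2=2(1-m_t)\|g\|^2$. By unitarity,
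$$
\big\|\alpha_{\mathcal U_tg,\mathcal U_tg'}(u,v)-\alpha_{G_tg,G_tg'}(u,v)\big\|_{(2)}\le C\sqrt t\,|(u,v)|_t\,\|g\|\|g'\| . \tag{3.6}
$$

**Lemma 3.2.** *Let $t\ge1$, $y=x-x'$ and $\bar x=(x+x')/2$. The covariance $\Gamma=\mathbb E[\mathcal U_tg(x)\overline{\mathcal U_tg'(x')}]$ satisfies*
$$
\Gamma=\frac1{(2\pi)^{d}}\int_{|(y,v)|_t\le1}e^{iv\cdot\bar x}m_t(y,v)\,\alpha_{g,g'}(y-htv,v)\,dv+O\big(e^{-ct}\|g\|_*\|g'\|_*\big).
$$
*In particular, $|\Gamma|\le C\mathcal A^{-d}e^{-ct|y|^2}\|g\|\|g'\|+Ce^{-ct}\|g\|_*\|g'\|_*$.*

**Proof.** By (3.2) and (3.3), $\Gamma=(H*\mu)(\bar x)$. Here $H(w)=G_tg(w+\frac y2)\overline{G_tg'(w-\frac y2)}$, so $\hat H(v)=\alpha_{g,g'}(y-htv,v)$. The measure $\mu$ has Fourier transform $m_t(y,v)$.

Put $\mathsf r(v)=\int_{t/2}^tR(y-hsv)\,ds$, so that $\hat\mu=e^{-\lambda t/2}e^{\mathsf r}m_{t/2}$. Define $\mu_1$ by $\hat\mu_1=e^{-\lambda t/2}(1+\mathsf r)m_{t/2}$. Its total variation is at most $Ce^{-ct}$, so it contributes $O(e^{-ct}\|H\|_\infty)$.

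We treat $\mu-\mu_1$ by Fourier inversion, using $|\hat H|\le\|g\|\|g'\|$. The set where $|(y,v)|_t\le1$ has volume at most $C(ht)^{-d}$, so $\hat\mu_1$ can be dropped there. On its complement,
$$
|\hat\mu-\hat\mu_1|\le\mathsf r^2\max(m_t,e^{-\lambda t/2})\le e^{-ct}\mathsf r^2 .
$$
Finally $\int\mathsf r^2dv\le Ct^2(ht)^{-d}$, because $R\in L^2$. The last assertion follows from (3.4). $\square$

## 4. The moment equations at large distance

Fix $n\ge n'\ge0$ with $n\ge1$. Let $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_{n'})$. The moments of $n$ fields and $n'$ conjugate fields solve [7]
$$
\partial_tM=\tfrac{ih}2(\Delta_X-\Delta_Y)M-VM,\qquad V=\frac12\int\Big|\sum_je^{ik\cdot x_j}-\sum_le^{ik\cdot y_l}\Big|^2\nu(k)\,dk .
$$
The solution operator $S_t$ is a contraction of $L^2$. If $n=n'$ and $M$ is viewed as an integral kernel, then $S_tM=\mathbb E[\mathcal U_t^{\otimes n}M(\mathcal U_t^*)^{\otimes n}]$. So $S_t$ also contracts the trace norm $\|\cdot\|_{\rm tr}$.

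A *pairing* $\pi$ is a bijection from the $x$ indices to the $y$ indices. There is none if $n>n'$. Given $\pi$, put $u_j=x_j-y_{\pi(j)}$ and $w_j=(x_j+y_{\pi(j)})/2$. Let $\tilde M(u,v)$ be the Fourier transform of $M$ in $w$, so that $|\tilde M|\le\|M\|_{\rm tr}$. We write $u_\pi,v_\pi$ when the pairing matters.

Let $T^\pi_t$ be the semigroup with $V$ replaced by $V_\pi=\sum_j(\lambda-R(u_j))$. It describes pairs that travel through independent media:
$$
\widetilde{T^\pi_tM}(u,v)=m_t(u,v)\tilde M(u-htv,v),\qquad m_t(u,v)=\prod_jm_t(u_j,v_j).
$$
This product again satisfies (3.4).

**Proposition 4.1.** *Under (H), $\big\|S_t-\sum_\pi T^\pi_t\big\|\le C\tau^{-1/6}$.*

For the proof we use the slow time $s=\hbar^2t$, and write $S(s)$ and $T^\pi(s)$ for the two semigroups. Put
$$
\omega=\max(1,h),\qquad W=V/\hbar^2,\qquad u'=u/\hbar,\qquad v'=\omega v .
$$
The generator is $\frac{i\omega\hbar}2(\Delta_X-\Delta_Y)-W$, and its first term acts on $\tilde M$ as $-v'\cdot\nabla_{u'}$. With $\varrho^2=|u'|^2+s^2|v'|^2$, the bounds (3.4) read
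$$
e^{-Cs\varrho^2}\le m\le e^{-cs\min(\varrho^2,\hbar^{-2})}. \tag{4.1}
$$

### 4.1. Interaction between pairs

**Lemma 4.2.** *For $s\ge1$ and $s_1\ge0$, both $S(s_1)T^\pi(s)$ and $T^\pi(s)S(s_1)$ differ from $T^\pi(s+s_1)$ by at most $Cs^{-1/6}$ in norm.*

**Proof.** Taking adjoints conjugates both semigroups, so it suffices to treat the first product. By Duhamel's formula, it is enough to prove that $\|\hbar^{-2}(V-V_\pi)T^\pi(s)\|\le Cs^{-1.175}$. We have
$$
\frac{V-V_\pi}{\hbar^2}=\sum_{i<j}\int\beta_{ij}(k)e^{ik\cdot(w_i-w_j)}dk,\qquad
\beta_{ij}=\frac4{\hbar^{2}}\sin\frac{k\cdot u_i}2\sin\frac{k\cdot u_j}2\,\nu(k). \tag{4.2}
$$
This function is bounded by $C\min(|u'|^2,\hbar^{-2})$. By (4.1), the region $\varrho>s^{-0.45}$ therefore contributes $O(e^{-cs^{0.1}})$.

In the remaining region, $|u'|\le s^{-0.45}$ and $|v|\le s^{-1.45}$. For fixed $u$, each term of (4.2) is a convolution in $v$. By the Cauchy–Schwarz inequality, its squared norm on functions with this support is at most
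$$
\int|\beta_{ij}|\,dk\ \cdot\ \sup_{k_0}\int_{|k-k_0|\le s^{-1.45}}|\beta_{ij}|\,dk .
$$
The first factor is at most $Cs^{-0.9}$. If $h\ge h_0$, then $\beta_{ij}$ is bounded, and the second factor is at most $Cs^{-1.45}$. If $\int|k|^4\nu<\infty$, use $|\beta_{ij}|\le s^{-0.9}|k|^2\nu$ and Cauchy–Schwarz to bound the second factor by $Cs^{-0.9-0.725}$. In both cases the product is at most $Cs^{-2.35}$. $\square$

### 4.2. Dissipation forces pairing

For $0<\delta<1$, let $\Pi_\pi$ be the projection onto $\{|u'_\pi|\le\delta,\ |v'_\pi|\le\delta\}$.

**Lemma 4.3.** *Let $M(s)=S(s)M_0$ with $\|M_0\|\le1$. For each $\delta$, uniformly in $M_0$ and $h$,*
$$
\lim_{T\to\infty}\frac1T\int_0^T\Big\|M(s)-\sum_\pi\Pi_\pi M(s)\Big\|^2ds=0 .
$$

**Proof.** Call a quantity *small on average* if its mean over $[0,T]$ tends to zero with this uniformity. The dissipation $\mathcal D(s)=\|W^{1/2}M(s)\|^2$ has integral at most $1/2$. So $\mathcal D$ and $\mathcal D^{1/2}$ are small on average.

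*Step 1. For each $R_0\ge1$ and $i\ne j$, the mass $\|1_{|x_i-x_j|\le R_0}M\|^2$ is small on average.*

Put $q=x_i-x_j$ and $z=q/\sqrt\hbar$, and hold $x_i+x_j$ and the other variables fixed. The part of the generator that differentiates $z$ is $i\omega\Delta_z$.

Let $J\ge1$ and $R_1=e^JR_0$. Choose a cutoff $0\le\chi(z)\le1$, equal to $1$ for $|q|\le R_0$ and to $0$ for $|q|\ge R_1$, such that $|\partial^\gamma\chi|\le C_\gamma J^{-1}|z|^{-|\gamma|}$ for $\gamma\ne0$. A smooth function of $J^{-1}\log(|q|/R_0)$ will do. Let $\mathsf A$ be the Weyl quantization in $z$ of
$$
a(z,\zeta)=\chi(z)\frac{z\cdot\zeta}{\Lambda},\qquad\Lambda=1+|z|^2+|\zeta|^2 .
$$
The commutator with the Laplacian is exactly the quantized Poisson bracket. Hence
$$
\frac d{ds}\langle M,\mathsf AM\rangle=2\omega\langle M,(\chi-\mathrm{Op}\,b+\mathrm{Op}\,e)M\rangle-2\,\mathrm{Re}\langle WM,\mathsf AM\rangle, \tag{4.3}
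$$
where
$$
b=\chi\Big(\frac{1+|z|^2}{\Lambda}+\frac{2(z\cdot\zeta)^2}{\Lambda^2}\Big),\qquad e=\frac{(\zeta\cdot\nabla\chi)(z\cdot\zeta)}{\Lambda}.
$$
The symbol $e$ is supported in $|z|\ge1$, and it is $O(1/J)$ together with all its derivatives. The Calderón–Vaillancourt theorem bounds the norm of a Weyl operator by the suprema of finitely many derivatives of its symbol [17, Chapter 4]. Thus $\|\mathrm{Op}\,e\|\le C/J$.

As functions of $\xi=\zeta/\langle z\rangle$, where $\langle z\rangle^2=1+|z|^2$, the symbols $a$ and $b$ are combinations with bounded coefficients of
$$
(1+|\xi|^2)^{-1},\qquad\xi_i(1+|\xi|^2)^{-1},\qquad\xi_i\xi_j(1+|\xi|^2)^{-2}.
$$
The inverse Fourier transforms of these functions are Bessel potentials or their derivatives. They are bounded by $C\Psi(|\cdot|)$, with $\Psi(r)=r^{1/2-d}e^{-r/2}$. Put $\bar z=(z+z')/2$ and $y=z-z'$. The kernels of $\mathsf A$ and $\mathrm{Op}\,b$ vanish unless $\sqrt\hbar|\bar z|\le R_1$, and they are bounded by $C\mathsf k$, where
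$$
\mathsf k(z,z')=\langle\bar z\rangle^d\,\Psi(\langle\bar z\rangle|y|).
$$

For $|y|\le1$ we have $\langle\bar z\rangle\asymp\langle z\rangle$. For $|y|\ge1$ we have $(1+\langle\bar z\rangle|y|)\mathsf k\le Ce^{-|y|/4}$. Consequently
$$
\sup_z\int(1+\langle\bar z\rangle|y|)\,\mathsf k\,dz'\le C,\qquad
\lim_{\epsilon\to0}\ \sup_z\int_{|\bar z|\min(|y|,1)\le\epsilon}\mathsf k\,dz'=0. \tag{4.4}
$$
For the limit, note that on this set either $|\bar z|\le\sqrt\epsilon$ or $\langle\bar z\rangle|y|\le2\sqrt\epsilon$. By Schur's test, $\mathsf A$ and $\mathrm{Op}\,b$ are bounded uniformly.

Write $W=\frac12\int|L_k|^2\nu\,dk$, with $L_k=\hbar^{-1}(\sum e^{ik\cdot x_j}-\sum e^{ik\cdot y_l})$. The identity $e^{ik\cdot x_i}+e^{ik\cdot x_j}=2e^{ik\cdot(x_i+x_j)/2}\cos(k\cdot q/2)$ gives
$$
|L_k(z)-L_k(z')|=\frac4\hbar\,\Big|\sin\frac{\sqrt\hbar\,k\cdot\bar z}2\,\sin\frac{\sqrt\hbar\,k\cdot y}4\Big|. \tag{4.5}
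$$
By (4.4) and Schur's test, $\|[L_k,\mathsf A]\|\le C|k|\min(|k|,\hbar^{-1/2})$. Under (H), this is bounded in $L^2(\nu)$. Therefore
$$
|\langle WM,\mathsf AM\rangle|\le\mathcal D^{1/2}\|W^{1/2}\mathsf AM\|\le C(\mathcal D+\mathcal D^{1/2}).
$$

It remains to bound the term with $b$. Let $M'=1_{W\le\epsilon^2}M$, so that $\|M-M'\|\le\mathcal D^{1/2}/\epsilon$. If $W\le\epsilon^2$ at both $z$ and $z'$, the triangle inequality shows that (4.5) has norm at most $C\epsilon$ in $L^2(\nu)$.

For any nonzero vector $p$, the set where $|\sin k\cdot p|\le\theta\min(|p|,1)$ has $\nu_0$-measure at most $C\theta$. Apply this to both sines, with a small fixed $\theta$. We obtain
$$
\min(\sqrt\hbar|\bar z|,1)\min(\sqrt\hbar|y|,1)\le C\epsilon\hbar .
$$
On the support of the kernel this implies $|\bar z|\min(|y|,1)\le CR_1\epsilon$. By (4.4), $\langle M',\mathrm{Op}\,b\,M'\rangle$ tends to zero with $\epsilon$, uniformly for fixed $J$.

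Now integrate (4.3) over $[0,T]$ and divide by $\omega T\ge T$. Let $T\to\infty$, then $\epsilon\to0$, then $J\to\infty$. This proves Step 1.

*Step 2. The mass of $M$ outside $\bigcup_\pi\{|u'_\pi|\le\delta\}$ is small on average.*

Let $\mathsf R$ be the covariance with spectrum $\nu_0$. It is a Schwartz function. Choose $D$ so that $|\mathsf R(x)|\le\mathsf R(0)/4n$ for $|x|\ge D$. By Step 1, we may restrict to the set $\Omega$ where the $x_j$ are more than $R_0$ apart, with $R_0>2D+4$ large and fixed.

By Cauchy–Schwarz, for each $j$,
$$
\Big|\sum_i\mathsf R(x_j-x_i)-\sum_l\mathsf R(x_j-y_l)\Big|\le(2\mathsf R(0)V)^{1/2}.
$$
So at a point of $\Omega$ where $V<\mathsf R(0)/8$, each $x_j$ has some $y_l$ within distance $D$. These $y_l$ are distinct, which forces $n=n'$ and defines a pairing $\pi$.

Bound $V$ below by the potential with spectrum $\nu_0$, and split the latter as in (4.2). Its paired part is at least $c|u_\pi|^2$. Each cross term is a second difference of $\mathsf R$, of size at most
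$$
|u_i||u_j|\sup_{|x|\ge R_0-2D}|\nabla^2\mathsf R(x)| .
$$
For large $R_0$ we get $V\ge c|u_\pi|^2$. Thus $W\ge c\delta^2$ on $\Omega$ outside the stated union, and the mass there is at most $C\mathcal D/\delta^2$. If $n>n'$, the lemma is proved.

*Step 3. Localization of $v'$.*

Fix $\pi$. Let $0\le\chi_1(u')\le1$ be smooth, equal to $1$ for $|u'|\le1$ and to $0$ for $|u'|\ge2$. Put
$$
\varphi(u',v')=\chi_1(u')\frac{u'\cdot v'}{|v'|^2+\delta^2},\qquad|\varphi|\le1/\delta .
$$
Then
$$
\frac d{ds}\langle M,\varphi M\rangle=\langle M,(v'\cdot\nabla_{u'}\varphi)M\rangle-2\,\mathrm{Re}\langle WM,\varphi M\rangle .
$$
Since $W\le C|u'|^2$, the last term is $O(\mathcal D^{1/2}/\delta)$. Moreover,
$$
v'\cdot\nabla_{u'}\varphi\ge\tfrac12\,1_{|u'|\le1,\,|v'|>\delta}-C\,1_{1\le|u'|\le2}.
$$
On $\Omega$, the sets $\{|u'_\pi|\le2\}$ are disjoint for distinct pairings. Steps 1 and 2 therefore show that the mass in $\{1\le|u'_\pi|\le2\}$ is small on average. Integrating in $s$ shows the same for $\{|u'_\pi|\le1,\ |v'_\pi|>\delta\}$.

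Hence $M-\sum_\pi1_{|u'_\pi|\le\delta}M$ and each $1_{|u'_\pi|\le\delta}M-\Pi_\pi M$ are small on average in squared norm. $\square$

### 4.3. Convergence and decay

**Proof of Proposition 4.1.** Let $\mathcal E(\tau)=S(\tau)-\sum_\pi T^\pi(\tau)$. We first show that $\|\mathcal E(\tau)\|\to0$ uniformly.

Fix $\delta$ and $\|M_0\|\le1$. Lemma 4.3 gives $s\le\tau/2$ such that $M=S(s)M_0$ satisfies $M=\sum_\pi\Pi_\pi M+o(1)$. Put $s_0=\delta^{-2/3}$. By (4.1), the multiplier of $T^\pi(s_0)$ is bounded below on the range of $\Pi_\pi$. So $\Pi_\pi M=T^\pi(s_0)M_\pi$ with $\|M_\pi\|\le C$. Lemma 4.2 gives
$$
S(\tau-s)\Pi_\pi M=T^\pi(\tau-s)\Pi_\pi M+O(\delta^{1/9}).
$$
Next, $\|T^\pi(\tau-s)(1-\Pi_\pi)\|\le e^{-c\tau\delta^2}$, by (4.1) written in the incoming variables. Lemma 4.2 also gives $T^\pi(\tau-s)M=T^\pi(\tau)M_0+O(\tau^{-1/6})$. Thus $\limsup\|\mathcal E(\tau)\|\le C\delta^{1/9}$, and $\delta$ is arbitrary.

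To obtain the rate, let $\pi\ne\pi'$ and choose $j$ with $\pi(j)\ne\pi'(j)$. By (4.1),
$$
\|T^\pi(\tau)T^{\pi'}(\tau)\|\le\big\|1_{|v_{\pi,j}|\le\tau^{-1.45}}\,1_{|u_{\pi',j}|\le\tau^{-0.45}}\big\|+Ce^{-c\tau^{0.1}} .
$$
Here $v_{\pi,j}=-i(\nabla_{x_j}+\nabla_{y_{\pi(j)}})$ and $u_{\pi',j}=x_j-y_{\pi'(j)}$. After a Fourier transform in $y_{\pi(j)}$, the two cutoffs confine the frequency and the position of $x_j$ to balls. The Hilbert–Schmidt bound in $x_j$ shows that the norm is at most $C\tau^{-0.95}$.

Together with Lemma 4.2, this gives $\mathcal E(2\tau)=\mathcal E(\tau)^2+O(\tau^{-1/6})$. For large $\tau$ we get $\|\mathcal E(2\tau)\|\le\frac12\|\mathcal E(\tau)\|+C\tau^{-1/6}$. The proposition follows by iteration. $\square$

**Corollary 4.4.** *Let $\tau\ge1$. If $n>n'$, then $\|S_t\|\le Ce^{-c\tau}$. If $n=n'$, then*
$$
\|S_tM\|\le C(ht^2)^{-nd/2}\|M\|_{\rm tr}+Ce^{-c\tau}\|M\| .
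$$

**Proof.** The first claim follows from Proposition 4.1 and the semigroup property.

For the second, use $|\tilde M|\le\|M\|_{\rm tr}$ where $|(u,v)|_t\le1$, and $m_t\le e^{-ct}$ elsewhere. Proposition 4.1 and (3.4) give
$$
\|S_tM\|\le C(ht^2)^{-nd/2}\|M\|_{\rm tr}+C\tau^{-1/6}\|M\| .
$$
The trace norm does not increase, so this inequality can be iterated. On $[0,t/2]$, use steps of a fixed large slow length. This gives the claim with an extra factor $\tau^{nd}$ in the first term. On $[t/2,t]$, use $6nd$ equal steps, which remove that factor. $\square$

## 5. The saturated regime

**Definition 5.1.** Let $t\ge2$ and
$$
\eta=\frac{\log t}{\tau}.
$$
The *saturated regime* is $\eta\to0$; this is condition (1.1). Fix $N\ge1$. An incident field is *admissible* if it is a sum $\sum c_ig_i$ with $\sum|c_i|\le N$, where each $g_i$ is supported in some ball of radius $\mathcal A$ and satisfies
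$$
\|g_i\|\le1,\qquad\|G_tg_i\|_\infty\le t^N\mathcal A^{-d/2}.
$$

The last inequality prevents the unscattered wave $e^{-t/2}G_tg$ from outshining the speckle. Since $\|G_tg\|_\infty\le(2\pi ht)^{-d/2}\|g\|_1$, it is automatic, for suitable $N$, if either $h$ or the radius of the support is bounded by a power of $t$. The normalized Schwartz profiles of width comparable to $h$ used in the scintillation regime are admissible too: use a smooth partition of unity and $\|G_tg\|_\infty\le\|\hat g\|_1$.

**Theorem 5.2** (Gaussian summation rule). *Assume (H), and fix $n,n',N$. There are $C,\kappa,\eta_0>0$ with the following property. Let $\eta\le\eta_0$, let $g_j,g'_l$ be admissible, and let $x_j,x'_l$ be arbitrary points. Put $Z_j=\mathcal A^{d/2}\mathcal U_tg_j(x_j)$ and $Z'_l=\mathcal A^{d/2}\mathcal U_tg'_l(x'_l)$. Then*
$$
\Big|\mathbb E\Big[\prod_{j=1}^nZ_j\prod_{l=1}^{n'}\overline{Z'_l}\Big]-\sum_\pi\prod_{j=1}^n\mathbb E\big[Z_j\overline{Z'_{\pi(j)}}\big]\Big|\le C\eta^\kappa . \tag{5.1}
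$$
*The sum is zero if $n\ne n'$.*

By the method of moments, the normalized fields converge jointly in law to a circular Gaussian vector whenever their covariances converge. The scintillation index tends to one wherever the normalized mean intensity stays away from zero.

We prove the theorem in the next two subsections. By conjugation and multilinearity, we may assume that $n\ge n'$ and that each incident field is a single term $g_i$ of Definition 5.1.

### 5.1. Moments of the tested propagator

Put $t_1=\tau\sqrt\eta=\eta^{-1/2}\log t$. Call a quantity *negligible* if, for each $K$, it is $O(t^{-K})$ once $\eta$ is small enough. An example is $e^{-ct_1}$. Note that $t^{-1}\le\tau^{-1}\le C\eta$.

Let $\mathcal H$ be the event that each of the slabs
$$
[0,t_1],\qquad[2t_1,3t_1],\qquad[t-3t_1,t-2t_1],\qquad[t-t_1,t]
$$
contains a collision. Then $\mathbf P(\mathcal H^c)$ is negligible. Let $\hat{\mathcal U}$ be the series (3.1) restricted to $\mathcal H$.

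Equivalently, $\hat{\mathcal U}=\prod_J(1-\mathbb E_J)\,\mathcal U_t$, where $\mathbb E_J$ averages the noise in the slab $J$ and the product is over these four slabs. Hence
$$
\|\hat{\mathcal U}g(x)\|_{(p)}\le16\|\mathcal U_tg(x)\|_{(p)},\qquad
\hat{\mathcal U}=\mathcal U_{\rm out}\,\mathcal U_{3t_1,t-3t_1}\,\mathcal U_{\rm in}.
$$
The three factors are independent and have norm at most $4$. By reciprocity, $\mathcal U_{\rm out}^*$ has the law of the complex conjugate of $\mathcal U_{\rm in}$.

**Proposition 5.3.** *For unit vectors $f_j,g_j,f'_l,g'_l\in L^2$, the estimate (5.1) holds for*
$$
Z_j=(ht^2)^{d/2}\langle f_j,\hat{\mathcal U}g_j\rangle,\qquad Z'_l=(ht^2)^{d/2}\langle f'_l,\hat{\mathcal U}g'_l\rangle .
$$
*Moreover, $\|Z_j\|_{(p)}\le C_p$ when $\eta$ is small enough, depending on $p$.*

**Proof.** Consider $\mathcal U_{\rm in}$, and select one collision in each of the first two slabs. Given all the times and the other marks, $(P,Q)$ has a density bounded by $C(ht_1)^{-d}$. Moyal's identity states that $\iint|\alpha_{g,f}|^2=(2\pi)^d\|f\|^2\|g\|^2$. With (3.3), it gives
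$$
\|\langle f,\mathcal U_{\rm in}g\rangle\|_{(p)}\le Ce^{Ct_1}h^{-d/2}\|f\|\|g\| .
$$

Let $M_0$ be the joint moment function of the fields $\mathcal U_{\rm in}g_j$ and the conjugates of $\mathcal U_{\rm in}g'_l$. Define $M_0'$ likewise from $\mathcal U_{\rm out}^*f_j$ and $\mathcal U_{\rm out}^*f'_l$. The moment to be estimated is
$$
(ht^2)^{(n+n')d/2}\langle M_0',S_{t-6t_1}M_0\rangle .
$$
Write $\|M_0\|^2$ as an expectation over two independent copies of $\mathcal U_{\rm in}$, and apply Hölder's inequality. This gives
$$
\|M_0\|+\|M_0'\|\le Ce^{Ct_1}h^{-(n+n')d/4}.
$$
If $n>n'$, Corollary 4.4 shows that the moment is negligible.

Let $n=n'$. The trace norms of $M_0$ and $M_0'$ are bounded. Put
$$
\theta=\eta^{1/(24nd)},\qquad t'=(1-2\theta)t,\qquad M_1=S_{\theta t-3t_1}M_0,\qquad M_1'=S^*_{\theta t-3t_1}M_0' .
$$
Since $\theta\tau\gg t_1$, Corollary 4.4 gives $\|M_1\|+\|M_1'\|\le C\theta^{-nd}(ht^2)^{-nd/2}$. By Proposition 4.1, the moment equals
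$$
\Big(\frac{ht^2}{2\pi}\Big)^{nd}\sum_\pi\iint\overline{\tilde M_1'(u,v)}\,m_{t'}(u,v)\,\tilde M_1(u-ht'v,v)\,du\,dv+O(\eta^{1/12}). \tag{5.2}
$$
We may restrict each integral to the product set where all $|(u_j,v_j)|_t\le1$. Indeed, $m_{t'}\le e^{-ct}$ elsewhere, and Cauchy–Schwarz makes the omitted part negligible.

Now $\tilde M_1=\mathbb E\prod_j\alpha_{\psi_j,\psi'_{\pi(j)}}(u_j,v_j)$, where $\psi_j=\mathcal U_{3t_1,\theta t}\mathcal U_{\rm in}g_j$ and $\psi'_l$ is defined likewise. These fields have norm at most $4$, and $\mathbb E\|\psi_j-\mathcal U_{\theta t}g_j\|^2\le2e^{-\lambda t_1}$. By (3.6), we may replace $\tilde M_1$ in (5.2) by
$$
\prod_j\alpha_{G_{\theta t}g_j,\,G_{\theta t}g'_{\pi(j)}},
$$
with error at most $C\sqrt{\theta t}\,|(u,v)|_t+Ce^{-ct_1}$. The same applies to $\tilde M_1'$, with $G_{-\theta t}$ and the test functions. Also,
$$
\iint e^{-ct|(u,v)|_t^2}\big(1+\sqrt t\,|(u,v)|_t\big)\,du\,dv=C(ht^2)^{-nd}.
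$$
So these replacements change (5.2) by $O(\sqrt\theta)$.

The integrals now factorize. The moment equals $\sum_\pi\prod_j\Gamma_{j\pi(j)}+O(\sqrt\theta)$, where $\Gamma_{jl}$ is bounded and involves only the vectors $f_j,g_j,f'_l,g'_l$. The same calculation with $n=1$ and the same $\theta$ gives $\Gamma_{jl}=\mathbb E[Z_j\overline{Z'_l}]+O(\sqrt\theta)$. This proves (5.1). Taking all the variables equal gives the moment bound. $\square$

### 5.2. Moments of the transmitted field

We approximate point evaluation by an $L^2$ functional. Translate so that the ball supporting $g$ is centred at $0$. Let $\chi$ be smooth, compactly supported and equal to $1$ on the unit ball. For $K\ge2$, put
$$
F^K_x(\psi)=\big(G_t\,\chi(\cdot/K\mathcal A)\,G_{-t}\psi\big)(x).
$$
This functional has three properties.

- Its norm on $L^2$ is $C(K\sqrt t)^{d/2}$, by the formula for the kernel of $G_t$.
- It is an integral of $\psi$ against a measure of total variation at most $C$, as one sees by Fourier expansion of $\chi$.
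- By (3.2), $F^K_x(\mathcal Kg)=\mathcal Kg(x)$ whenever $|Q'|\le K\mathcal A/2$.

Split the collisions at random into two independent processes, each with spectrum $\nu/2$. If $|Q'|>K\mathcal A/2$, then one of the two contributions $Q_1',Q_2'$ exceeds $K\mathcal A/4$ in modulus. Condition on that process and apply Lemma 3.2 to the other. With (3.3), we obtain
$$
\mathcal A^d\,\big\|\hat{\mathcal U}g(x)-F^K_x(\hat{\mathcal U}g)\big\|_{(2)}^2\le C\,\mathbf P\big(|Q'_1|>K\mathcal A/4\big). \tag{5.3}
$$
By (3.3) and admissibility, we also have
$$
\mathcal A^d\,\|(\mathcal U_t-\hat{\mathcal U})g(x)\|_{(2)}^2\le t^{2N}\,\mathbf P(\mathcal H^c), \tag{5.4}
$$
which is negligible.

**Lemma 5.4.** *For each $p\ge2$ and all sufficiently small $\eta$, $\sup_x\|\mathcal U_tg(x)\|_{(p)}\le C\mathcal A^{-d/2}$.*

**Proof.** First replace $\nu$ by $\nu1_{|k|\le\sqrt t}$. The jumps of $Q_1'/\mathcal A$ are then bounded by $1$, and its variance is bounded. By the Poisson formula it has bounded exponential moments, so (5.3) is $O(e^{-cK})$.

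Consider $\mathcal A^{d/2}(F^{2K}_x-F^K_x)(\hat{\mathcal U}g)$. Its $L^2(\mathbb P)$ norm is $O(e^{-cK})$. By Proposition 5.3, its $L^{2p}(\mathbb P)$ norm is $O(K^{d/2})$. Interpolate, sum over dyadic $K$, and bound the initial term $F^2_x$ by Proposition 5.3. This gives $\|\hat{\mathcal U}g(x)\|_{(p)}\le C\mathcal A^{-d/2}$.

By Lemma 3.1, the $L^{2p}(\mathbb P)$ norm of $\mathcal A^{d/2}(\mathcal U_t-\hat{\mathcal U})g(x)$ is bounded by a power of $t$. Interpolation with (5.4) makes its $L^p(\mathbb P)$ norm negligible. This proves the lemma for the truncated medium, whose propagator we call $\mathcal U^{\rm lo}$.

Now write $B=B^{\rm lo}+B^{\rm hi}$, with independent parts. Regroup (3.1) according to the number of factors $B^{\rm hi}$. Conditionally on $B^{\rm lo}$, this is a chaos expansion with $\mathcal U^{\rm lo}$ in place of $G$. Hypercontractivity and Minkowski's inequality give
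$$
\|\mathcal U_tg(x)\|_{(p)}^2\le\mathbf E^{\rm hi}\Big[(p-1)^{\mathsf N}\big\|\big(\mathcal U^{\rm lo}_{s_{\mathsf N},t}e^{ik_{\mathsf N}\cdot x}\cdots e^{ik_1\cdot x}\mathcal U^{\rm lo}_{0,s_1}g\big)(x)\big\|_{(p)}^2\Big].
$$
Move the exponentials to the left by Galilean transformations. This replaces the noise at time $s$ by its translate by $h\sum_{s_j<s}(s-s_j)k_j$, which has the same law. The inner norm therefore equals $\|\mathcal U^{\rm lo}_tg(x-Q)\|_{(p)}$.

The mean number of high-frequency collisions is $t\int_{|k|>\sqrt t}\nu\le d$. Hence $\mathbf E^{\rm hi}(p-1)^{\mathsf N}\le e^{pd}$, and the lemma follows. $\square$

**Proof of Theorem 5.2.** Let $\hat Z_j=\mathcal A^{d/2}F^K_{x_j}(\hat{\mathcal U}g_j)$, and define $\hat Z'_l$ likewise. By Lemma 5.4 and the total variation bound, these variables and the original ones have bounded moments of the orders needed, uniformly in $K$.

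Chebyshev's inequality in (5.3), together with (5.4), gives $\|Z_j-\hat Z_j\|_{(2)}\le C(K^{-1}+\eta)$. By Hölder's inequality, replacing all the variables changes the left side of (5.1) by $O(K^{-1}+\eta)$.

The new variables are those of Proposition 5.3, with test functions of norm $CK^{d/2}$. The total error is therefore at most
$$
C\big(K^{-1}+\eta+K^{(n+n')d/2}\eta^{\kappa'}\big)
$$
for some $\kappa'>0$. Take $K$ to be a small negative power of $\eta$. $\square$

### 5.3. Extraction of the incident field profile

Put $\mathcal I=(\pi\mathcal A_\ell^2)^{-d/2}\|U\|^2$ and $\mathsf p(x)=e^{-|x|^2/\mathcal A_\ell^2}$. We assume that $U_r/\|U\|$ and $U_{r'}/\|U\|$ are admissible, and that
$$
\int\min\Big(1,\frac{|x|}{\mathcal A_\ell}\Big)\big(|U_r|^2+|U_{r'}|^2\big)dx+\int\min(1,\rho_\ell|k|)\,|\hat U|^2dk=o(\|U\|^2). \tag{5.5}
$$
Thus the shifted masks are narrow compared with the transmitted beam, and carry little energy below the speckle scale. These conditions hold in the scintillation and large-aperture regime of [12], for smooth, rapidly decaying masks. They also hold for every fixed medium, fixed shifts and fixed compactly supported $U\in L^2$, as $\ell\to\infty$.

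**Theorem 5.5.** *Assume (H), $\eta\to0$ and the conditions above. Let $|A_o|\gg\rho_\ell^d$ and $\rho_o\ll\mathcal A_\ell$. Then, in mean square,*
$$
\frac{C^{\rho_o}_{r,r'}}{\mathcal I^2}-\frac{\langle\mathsf p^2\rangle_o}{(1+\rho_o^2/\rho_\ell^2)^{d/2}}\,|\Theta_{r,r'}|^2-\big(\langle\mathsf p^2\rangle_o-\langle\mathsf p\rangle_o^2\big)\longrightarrow0 .
$$
*In particular, if the camera lies within distance $o(\mathcal A_\ell)$ of the axis and $\rho_o=O(\rho_\ell)$, Conjecture 2.1 holds in the form*
$$
C^{\rho_o}_{r,r'}=\frac{\mathcal I^2}{(1+\rho_o^2/\rho_\ell^2)^{d/2}}\Big(|\Theta_{r,r'}|^2+o(1)\Big).
$$

**Proof.** In Lemma 3.2, put $y=Y/\sqrt t$, $v=\xi/\mathcal A$ and $\bar x=\mathcal AX$. Locally uniformly in $(Y,\xi)$, the multiplier tends to
$$
\exp\Big(-\frac12\int_0^1|Y-s\xi|^2ds\Big)=\exp\Big(-\frac16\Big|\xi-\frac32Y\Big|^2-\frac18|Y|^2\Big).
$$
By (5.5), the factor $\alpha$ equals $\|U\|^2(\Theta_{r,r'}+o(1))$, also locally uniformly. The bound (3.4) provides domination. Integrating in $\xi$ gives, uniformly in $x$ and $x'$,
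$$
\mathcal I^{-1}\,\mathbb E\big[E_r(x)\overline{E_{r'}(x')}\big]=\Theta_{r,r'}\,\mathsf p(\bar x)\,e^{\frac{3i}2X\cdot Y-\frac18|Y|^2}+o(1).
$$

Apply Theorem 5.2 with $n=n'=2$, and integrate over the pixels. The difference of two pixel offsets is Gaussian with covariance $2\rho_o^2\,\mathrm{Id}$. Hence, uniformly in $x$,
$$
\frac{\mathbb EI_r(x)}{\mathcal I}=\mathsf p(x)+o(1),\qquad
\frac{\mathbb E[I_r(x)I_{r'}(x)]}{\mathcal I^2}=\mathsf p(x)^2\Big(1+\frac{|\Theta_{r,r'}|^2}{(1+\rho_o^2/\rho_\ell^2)^{d/2}}\Big)+o(1).
$$

For the fluctuations, apply Theorem 5.2 with $n=n'=4$. Up to $o(1)$, the covariance of $I_rI_{r'}/\mathcal I^2$ at $x$ and $x'$ is a sum over pairings that join a factor from the pixel at $x$ to a factor from the pixel at $x'$. By Lemma 3.2, each such term is bounded by a pixel average of
$$
Ce^{-c|x-x'+y-y'|^2/\rho_\ell^2}+o(1),
$$
where $y,y'$ are the offsets. Thus
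$$
\mathrm{Var}\big(\langle I_rI_{r'}\rangle_o/\mathcal I^2\big)\le C\rho_\ell^d/|A_o|+o(1).
$$
The same argument applies to $\langle I_r\rangle_o/\mathcal I$ and $\langle I_{r'}\rangle_o/\mathcal I$. These have bounded moments by Lemma 5.4, so their product also converges in mean square. $\square$

**Remark 5.6.** A camera as large as the beam is allowed. It only introduces a multiplicative and an additive constant, both independent of the shifts. The error is measured relative to $\mathcal I^2$, which is the size of the signal when $\rho_o=O(\rho_\ell)$. This restriction on the pixels is also made in [12, Section 6]. We do not claim relative accuracy for much larger pixels.

## 6. The spot-dancing stage

In a strong, smooth medium, a narrow beam initially moves as one spot. We show that this stage lasts long enough to make the condition $\eta\to0$ necessary in Theorem 5.2.

**Proposition 6.1.** *Assume $\int|k|^4\nu<\infty$. Let $t\to\infty$ with $1\le\tau\le C_1\log t$, where $C_1$ is any constant. There are admissible fields $g$ for which the left side of (5.1), with $n=n'=2$ and all incident fields equal to $g$, does not tend to zero uniformly in the observation points.*

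**Proof.** Here $\hbar^2=\tau/t\to0$, $h=\hbar^3$ and $\mathcal A=\tau^{3/2}\ge1$. Take $g(x)=\hbar^{-d/4}g_0(x/\sqrt\hbar)$, where $g_0$ is smooth, normalized and supported in the unit ball. This field is admissible.

Let $\phi_s=\mathcal U_sg$, $\Phi_s=\phi_s\otimes\phi_s$ and $q=x_1-x_2$. Put
$$
\Sigma(s)=\mathbb E\big[\|q\Phi_s\|^2+\|\hbar\nabla_q\Phi_s\|^2\big].
$$
In Itô's formula, the free motion contributes at most $2\hbar^2\Sigma$ to $\Sigma'$. The noise contributes
$$
\hbar^2\,\mathbb E\Big\langle\Phi_s,\Big(\int|k|^2\sin^2\frac{k\cdot q}2\,\nu\,dk\Big)\Phi_s\Big\rangle\le C\hbar^2\Sigma .
$$
Therefore $\Sigma(s)\le C\hbar e^{C\hbar^2s}$. For a sufficiently small fixed $\theta>0$, it follows that $\Sigma(\theta t)\to0$.

Fix $v$ with $|v|=1/\mathcal A$, and put $\mathcal J=\int e^{-iv\cdot x}|\phi_t|^2dx$. By (3.5), the conditional mean of $\mathcal J$ given the noise up to time $\theta t$ is
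$$
m_{(1-\theta)t}(0,v)\,\alpha_{\phi_{\theta t},\phi_{\theta t}}(u,v),\qquad u=-h(1-\theta)tv .
$$
We have $|u|\le t^{-1/2}\le\hbar$ and $|v|\le1$. Also,
$$
|\alpha_{\phi_s,\phi_s}(u,v)|^2=\langle\Phi_s,e^{2u\cdot\nabla_q-iv\cdot q}\Phi_s\rangle .
$$
The inequality $\cos y\ge1-y^2/2$ gives $\mathbb E|\alpha_{\phi_{\theta t},\phi_{\theta t}}(u,v)|^2\ge1-C\Sigma(\theta t)$. Since $|\mathbb E\mathcal J|\le m_t(0,v)$, we conclude that
$$
\liminf\mathrm{Var}\,\mathcal J\ge e^{-(1-\theta)^3/3}-e^{-1/3}>0. \tag{6.1}
$$

Suppose that the left side of (5.1) tended to zero uniformly. The covariance of $|\phi_t(x)|^2$ and $|\phi_t(x')|^2$ would then be $|\Gamma|^2+o(\mathcal A^{-2d})$. By Lemma 3.2, the part of $\mathcal J$ coming from $|x|\le K\mathcal A$ would have vanishing variance, for each fixed $K$.

The remaining part has modulus at most $1$. Its mean modulus is at most $C/K^2$, because (3.2) and (3.3) give $\mathbb E\int|x|^2|\phi_t|^2\le C\mathcal A^2$. So $\mathrm{Var}\,\mathcal J\to0$, which contradicts (6.1). $\square$

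## 7. Summary and concluding remarks

The approach to Gaussian statistics is controlled by the single parameter
$$
\eta=\frac{\log(2\ell/\ell_{\rm sca})}{\min(2\ell/\ell_{\rm sca},\ \ell/\ell_f)} .
$$
When $\eta\to0$, all moments of the transmitted field satisfy the Gaussian rule. The empirical intensity covariance is then statistically stable and gives the Newman–Webb formula. For a smooth medium thicker than $\ell_f$ and much thicker than $\ell_{\rm sca}$, the Gaussian rule fails for a suitable mask when $\eta$ stays away from zero.

The scintillation regime of [12] corresponds to letting $h\to\infty$ before $t\to\infty$, and the diffusive regime of [2] to $t\asymp(\log\log h)^2$. Theorem 5.2 covers both scalings for admissible beams. It also covers a fixed medium, and strong smooth media with $h\to0$. Spot dancing, and any instability for masks comparable to the correlation radius, are therefore transient: they disappear once (1.1) holds.

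We have not optimized the exponent $\kappa$. We have not treated incident fields of infinite energy, or the paraxial equation before the white-noise limit.
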